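\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\tr}{\triangleright}
\newcommand{\f}{\rightarrow}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\two}{\mathbb{B}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\jmp}[1]{\langle #1\rangle}
\newcommand{\thk}[1]{\ulcorner #1\urcorner}
\newcommand{\TT}{\mathsf{tt}}
\newcommand{\FF}{\mathsf{ff}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\run}{\mathit{run}}
\newcommand{\Res}{\mathit{Res}}
\newcommand{\is}{\mathit{is}}
\newcommand{\pay}{\mathit{pay}}
\newcommand{\err}{\mathit{err}}
\newcommand{\lev}{\mathit{lev}}
\newcommand{\dem}{\mathit{dem}}
\newcommand{\cmp}{\mathit{cmp}}
\newcommand{\bg}{\mathit{big}}
\newcommand{\live}{\mathit{live}}
\newcommand{\Cm}{\mathsf{C}}
\newcommand{\Bg}{\mathsf{Big}}
\newcommand{\Live}{\mathsf{Live}}
\newcommand{\Next}{\mathsf{Next}}
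\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\ba}{\bar a}
\newcommand{\bb}{\bar b}
\newcommand{\bl}{\bar\ell}
\newcommand{\ora}{\overrightarrow}

\begin{document}

\begin{center}
{\Large\bf The observational equivalence of the simply typed symmetric
$\lambda\mu$-calculus is undecidable}\\[1cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the symmetric $\lambda\mu$-calculus a classical proof has finitely many
normal forms, but usually more than one. It is then natural to identify two
proofs when, in every context, they yield the same set of booleans. We show
that this relation is {\em undecidable}. It is $\Pi^0_1$-complete at one fixed
type, in the pure simply typed calculus, which has no constant and no recursor
and is strongly normalizing. This identity of classical propositional proofs
thus has no recursively enumerable axiomatization. The symmetric rule $\mu'$ is
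the cause: without it, the same problem is decidable. The proof uses an
adequate model of the non-confluent reduction, and the fact that the rules
$\mu$ and $\mu'$ together carry out Whitman's algorithm for free lattices.
\end{abstract}

\section{Introduction}

A cut between two classical proofs can often be eliminated in two opposite
directions. Several calculi keep both: the $\lambda^{Sym}$-calculus (Barbanera
\& Berardi \cite{BaBe}), the $\overline{\lambda}\mu\tilde\mu$-calculus (Curien
\& Herbelin \cite{CuHe}) and the symmetric $\lambda\mu$-calculus, which is
Parigot's calculus \cite{Par1} with the additional rule $\mu'$ \cite{Par2}.
Their termination is now well understood. It was first obtained with candidates
of reducibility defined by a fixed point \cite{BaBe,Yam}. David \& Nour
\cite{DaNo1,DaNo2} then gave arithmetical proofs, and Batty\'anyi \& Nour
\cite{BaNo} extended the method to $\lambda^{Sym}$.

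Termination says that a proof has a finite set of results. It does not say what
a proof means, or when two proofs are the same. Convertibility is of no help:
by Lafont's example \cite{GLT}, it identifies all the proofs of a formula. Much
work has been devoted to this problem. One may order the proofs instead of
equating them (F\"uhrmann \& Pym \cite{FuPy}), weaken the axioms of a category
(Bellin, Hyland, Robinson \& Urban \cite{BHRU}), or attach graphs to the proofs
(Lamarche \& Stra{\ss}burger \cite{LaSt}, Massaioli \cite{Mas}).

The reduction itself determines one answer. Two proofs are {\em observationally
equivalent} if replacing one by the other, anywhere in a proof of the type of
booleans, never changes the set of results. This is the largest congruence that
respects the extracted booleans, and a fully abstract semantics would have to
describe exactly this relation. To our knowledge, its decidability has not been
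settled for any of the symmetric calculi.

There are reasons to expect it to be decidable. It is so for the simply typed
$\lambda$-calculus (Padovani \cite{Pad}). Loader \cite{Loa} has shown that it
is not for finitary PCF, but the obstacle disappears when control operators are
added to that language (Cartwright, Curien \& Felleisen \cite{CCF}, see also
Laird \cite{Lai2}), and control operators are precisely what classical logic
provides.

We prove that, for the simply typed symmetric $\lambda\mu$-calculus, the
observational equivalence is {\em $\Pi^0_1$-complete} (theorem \ref{main}).
This already holds at one type built from $\bot$ and $\f$. Hence no effective
system of axioms is sound and complete for it, and no model where the equality
of denotations is decidable can be fully abstract. We also show that, at the
same type, the problem becomes decidable when $\mu'$ is removed (proposition
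\ref{without}).

The difficulty is that a context is arbitrary. We cannot assume that the
arguments it supplies are integers, or that they behave in the same way each
time they are used. The proof therefore has two parts. We first write a term
that forces {\em every} argument to behave as an element of an infinite linear
order. We then use this order to show that a context that separates two
suitable terms must contain a halting run of a counter machine.

Some ingredients are borrowed. The recursive domains of section \ref{model} are
a denotational form of the fixed points of \cite{BaBe}, in the style of the
continuation models of Streicher \& Reus \cite{StRe}. Laird \cite{Lai1} has
interpreted a symmetric cut as a choice between two double negation
translations. The recursion of section \ref{integers} is the one of Whitman
\cite{Whi}, which Joyal \cite{Joy} reads as a game where either player may
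move. The lattice of closed sets used there is a standard tool in algebraic
proofs of cut elimination \cite{BJO}, and lemma \ref{rolf} is a part of Rolf's
description \cite{Rol} of the free lattice on two chains of two elements.

Section \ref{calculus} recalls the calculus and defines the equivalence.
Section \ref{model} gives the model and section \ref{integers} the linear
order. The undecidability is proved in section \ref{undec}. Section \ref{cbn}
deals with the calculus without $\mu'$, and the last section lists some open
questions.

\section{The symmetric $\lambda\mu$-calculus}\label{calculus}

\subsection{Terms, types and reduction}

We work with the calculus of \cite{DaNo1}. Types are built with $\f$ from
atomic types, one of which is $\bot$, and $\neg A$ stands for $A\f\bot$. There
are $\la$-variables $x:A$ and $\mu$-variables $\al:\neg A$. Terms are always
given with their typing, and are formed as follows.
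\begin{itemize}
\item A $\la$-variable $x:A$ is a term of type $A$.
\item If $x:A$ and $M:B$, then $\la x\,M:A\f B$.
\item If $M:A\f B$ and $N:A$, then $(M\;N):B$.
\item If $\al:\neg A$ and $M:\bot$, then $\mu\al\,M:A$.
\item If $\al:\neg A$ and $M:A$, then the {\em named term} $(\al\;M)$ has type
$\bot$.
\end{itemize}
The reduction $\tr$ is the closure under all contexts of the rules
\[
\begin{array}{lrcl}
(\beta)\qquad & (\la x\,M\;\;N)&\tr& M[x:=N]\\
(\mu) & (\mu\al\,M\;\;N)&\tr& \mu\al\,M[\al=_rN]\\
(\mu') & (N\;\;\mu\al\,M)&\tr& \mu\al\,M[\al=_lN]
\end{array}
\]
Here $[\al=_rN]$ changes each sub-term $(\al\;U)$ into $(\al\;(U\;N))$, and
$[\al=_lN]$ changes it into $(\al\;(N\;U))$. The type of $\al$ changes
accordingly. We will use the following result.

\begin{theorem}[David \& Nour \cite{DaNo1}]\label{sn}
The $\beta\mu\mu'$-reduction preserves types, and every typed term is strongly
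normalizing.
\end{theorem}

\subsection{The observational equivalence}

We fix an atomic type $o$, which may be $\bot$ or not, and two $\la$-variables
$\TT,\FF:o$.

\begin{definition}\rm
A {\em program} is a term of type $o$ whose free variables are among $\TT$ and
$\FF$. Its {\em core} is the sub-term reached by going down from the root,
through $\mu$-abstractions and named terms, as far as possible.
\end{definition}

A program is thus the body of a closed term of the type $o\f o\f o$ of
booleans. All the terms met on the way to its core have an atomic type.

\begin{lemma}\label{core}
The core of a program is $\TT$, $\FF$ or an application. In the first two cases
the program is normal. In the third it contains a $\beta$-redex or a
$\mu$-redex.
\end{lemma}

\begin{proof}
The core has an atomic type, so it is not a $\la$-abstraction. Assume it is
$(Q_0\;Q_1\ldots Q_n)$, where $n\geq1$ and $Q_0$ is not an application. Since
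$Q_0$ has an arrow type, it is not $\TT$, $\FF$ or a named term. It therefore
begins with a $\la$ or a $\mu$. \qed
\end{proof}

\begin{definition}\rm
\begin{enumerate}
\item The set of {\em results} of a program $P$ is the set
$\Res(P)\subseteq\{\TT,\FF\}$ of the cores of its normal forms.
\item Let $M,N$ be closed terms of the same type. We write $M\sqsubseteq N$ if
$\Res(C[M])\subseteq\Res(C[N])$ for every context $C$ such that $C[M]$ and
$C[N]$ are programs.
\item $M$ and $N$ are {\em observationally equivalent}, written $M\approx N$,
if $M\sqsubseteq N$ and $N\sqsubseteq M$.
\end{enumerate}
\end{definition}

\noindent{\bf Remark}

By theorem \ref{sn} and K\"onig's lemma, $\Res(P)$ can be computed from $P$.
The relations $\sqsubseteq$ and $\approx$ are thus $\Pi^0_1$.

\section{The calculus has an adequate model}\label{model}

In this section we give a model that tells whether $\TT$ is a result of a
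program. The main points are the following.

\noindent - A term denotes a pair. The first component describes the term as a
$\la$-abstraction and the second one describes it as a $\mu$-abstraction. Both
are needed because a term may reduce to abstractions of both kinds.

\noindent - An application denotes the join of the effects of the three rules.
A reduction step can thus only decrease the denotation (lemma \ref{decrease}).

\noindent - Conversely, some step keeps the information we are looking for
(lemma \ref{progress}). Theorem \ref{sn} then gives the adequacy.

\medskip

Let $\two=\{0<1\}$. We write $[D\f E]$ for the lattice of Scott continuous
functions from $D$ to $E$, and $0$ for the least element of any lattice.

\begin{definition}\rm
The algebraic lattices $V_A$ and $D_A$ are defined by induction on $A$. We put
$V_A=\two$ if $A$ is atomic and $V_{A\f B}=[D_A\f D_B]$. The lattice $D_A$ is
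the canonical (inverse limit) solution of
\[ D_A\;=\;V_A\times[[D_A\f\two]\f\two]. \]
The components of $d\in D_A$ are written $d^v$ and $d^\mu$. If $U$ is a finite
subset of $D_A$, we write $d\Vdash U$ when $d^\mu(k)=1$ for every
$k\in[D_A\f\two]$ that takes the value $1$ on all of $U$.
\end{definition}

We need two standard properties of these domains (see \cite{AbJu}).
\begin{description}
\item[(D1)] Put $\pi_0(d)=0$ and
$\pi_{n+1}(d)=(d^v,\;k\mapsto d^\mu(k\circ\pi_n))$. The $\pi_n$ are continuous
and form an increasing sequence whose supremum is the identity.
\item[(D2)] If $d^\mu(k)=1$, there is a finite $U$ such that $d\Vdash U$ and
$k=1$ on $U$. Indeed, $k$ is the directed supremum of the characteristic
functions of the upper sets generated by the finite sets of compact elements on
which $k=1$.
\end{description}

\begin{definition}\rm\label{interp}
\begin{enumerate}
\item For $A$ atomic, $\run\in[D_A\f\two]$ is the least solution of
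$\run(d)=d^v\vee d^\mu(\run)$.
\item The application $d\cdot e\in D_B$, for $d\in D_{A\f B}$ and $e\in D_A$,
is the least continuous solution of
\[
d\cdot e\;=\;d^v(e)\;\vee\;\bigl(0,\,k\mapsto d^\mu(u\mapsto k(u\cdot e))\bigr)
\;\vee\;\bigl(0,\,k\mapsto e^\mu(u\mapsto k(d\cdot u))\bigr).
\]
It associates to the left.
\item An environment $\sigma$ sends each $x:A$ into $D_A$ and each $\al:\neg A$
into $[D_A\f\two]$. We put $\sem x_\sigma=\sigma(x)$ and
\[
\begin{array}{ll}
\sem{\la x\,M}_\sigma=(d\mapsto\sem M_{\sigma,x:=d},\;0) &
\sem{(M\;N)}_\sigma=\sem M_\sigma\cdot\sem N_\sigma\\[2pt]
\sem{\mu\al\,M}_\sigma=(0,\;k\mapsto\run(\sem M_{\sigma,\al:=k}))\qquad &
\sem{(\al\;M)}_\sigma=(\sigma(\al)(\sem M_\sigma),\;0).
\end{array}
\]
\end{enumerate}
\end{definition}

All these constructions are continuous, hence monotone. Note that
$d\cdot e=d^v(e)$ whenever $d^\mu=0$ and $e^\mu=0$. We omit $\sigma$ when it is
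clear.

\begin{lemma}\label{decrease}
If $M\tr M'$, then $\sem{M'}_\sigma\leq\sem M_\sigma$.
\end{lemma}

\begin{proof}
Let $e=\sem N_\sigma$, where $\al$ is not free in $N$. An induction on $Q$
gives $\sem{Q[x:=N]}_\sigma=\sem Q_{\sigma,x:=e}$ and
\[
\sem{Q[\al=_rN]}_{\sigma,\al:=k}=\sem Q_{\sigma,\al:=k_r},\qquad
\sem{Q[\al=_lN]}_{\sigma,\al:=k}=\sem Q_{\sigma,\al:=k_l},
\]
where $k_r(u)=k(u\cdot e)$ and $k_l(u)=k(e\cdot u)$. It follows that the
contractum of a $\beta$-redex (resp. $\mu$-redex, $\mu'$-redex) denotes exactly
the first (resp. second, third) member of the join that defines the denotation
of the redex. Monotonicity gives the result. \qed
\end{proof}

\begin{lemma}\label{progress}
Let $Q:B$ be an application whose free $\la$-variables are among $\TT,\FF$, and
assume $\sigma(\TT)^\mu=\sigma(\FF)^\mu=0$. Let $g:D_B\f\two$ preserve $0$ and
binary joins. If $g(\sem Q_\sigma)=1$, then $Q\tr Q'$ for some $Q'$ such that
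$g(\sem{Q'}_\sigma)=1$.
\end{lemma}

\begin{proof}
By induction on $Q=(M\;N)$. Let $d=\sem M$ and $e=\sem N$. The function $g$
takes the value $1$ on one of the three members of the join $d\cdot e$.
\begin{itemize}
\item On the first one. Put $g'(d')=g(d'^v(e))$. This map preserves $0$ and
joins, $g'(d)=1$ and $g'(d')\leq g(d'\cdot e)$. Since $d^v\neq0$ and $M$ has an
arrow type, $M$ is a $\la$-abstraction or an application. In the first case we
contract the $\beta$-redex $Q$. In the second case, the induction hypothesis
gives $M\tr M'$ with $g'(\sem{M'})=1$, and we take $Q'=(M'\;N)$.
\item On the second one. We argue in the same way with
$g'(d')=g(0,\,k\mapsto d'^\mu(u\mapsto k(u\cdot e)))$. Since $d^\mu\neq0$, $M$
is a $\mu$-abstraction, and we contract the $\mu$-redex $Q$, or it is an
application, and we use the induction hypothesis.
\item On the third one. We use
$g'(e')=g(0,\,k\mapsto e'^\mu(u\mapsto k(d\cdot u)))$. Since $e^\mu\neq0$, $N$
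is not a variable, a $\la$-abstraction or a named term. If it is a
$\mu$-abstraction we contract the $\mu'$-redex $Q$. Otherwise we use the
induction hypothesis on $N$. \qed
\end{itemize}
\end{proof}

\begin{theorem}\label{adequacy}
Let $\sigma_0(\TT)=(1,0)$ and $\sigma_0(\FF)=(0,0)$.
\begin{enumerate}
\item For every program $P$, $\TT\in\Res(P)$ iff $\run(\sem P_{\sigma_0})=1$.
\item If $M,N$ are closed and $\sem M\leq\sem N$, then $M\sqsubseteq N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Extend $\sigma_0$ by sending to $\run$ the $\mu$-variables bound above the
core. By definition \ref{interp}, going through a $\mu$-abstraction or a named
term does not change the value of $\run$. So $\run(\sem P)=\run(\sem Q)$, where
$Q$ is the core of $P$. This proves the claim when $P$ is normal, and the
implication from left to right follows by lemma \ref{decrease}.

The converse is proved by induction on the length of the longest reduction of
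$P$. If $P$ is not normal, $Q$ is an application. Since $\run$ preserves $0$
and joins, lemma \ref{progress} gives $P\tr P'$ with $\run(\sem{P'})=1$, and
the induction hypothesis applies to $P'$.

(2) We have $\sem{C[M]}\leq\sem{C[N]}$ in every environment. Apply (1), and its
analogue with $\TT$ and $\FF$ exchanged. \qed
\end{proof}

\section{The rules $\mu$ and $\mu'$ can compare integers}\label{integers}

The aim of this section is lemma \ref{interface}. The main points of its proof
are the following.

\noindent - In a term $(H\;M\;N)$, either argument may take control by one of
the rules $\mu$ and $\mu'$, and this produces new terms of the form
$(H\;M'\;N')$. This is Whitman's recursion for the order of a free lattice
(lemma \ref{whitman}). The generators of the lattice are determined by the body
of $H$, so they do not depend on the context.

\noindent - We choose $H$ so that there are four generators, $a\leq\ba$ and
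$b\leq\bb$. The lattice they generate is infinite but narrow, and it can be
projected on a chain (lemma \ref{rolf}).

\noindent - Any two elements of the model that are related by $H$ have an
interpolant in this lattice (lemma \ref{interpolation}). This allows us to
treat arbitrary elements as integers.

\subsection{Some terms}

A {\em command} is a term $\varphi$ of type $\bot$. Its {\em value} in an
environment is $\run(\sem\varphi)\in\two$. The terms below depend on two
commands $\zero$ and $\one$, whose free variables are never captured.
{\em In this section we assume that $\zero$ has value $0$ and that $\one$ has
value $1$.} We use the types
\[ G=\bot\f\bot,\qquad O=G\f G\f\bot,\qquad W=G\f O. \]

\begin{definition}\rm
Let $\varphi,\psi$ be commands, $M,N:O$ and $\ell\in\{a,b\}$. The variables
$\al,u,g,g'$ are fresh.
\begin{itemize}
\item $\jmp\varphi=\mu\al\,\varphi$, which can be given any type, and
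$\varphi+\psi=(\jmp\varphi\;\jmp\psi):\bot$.
\item $\thk\varphi=\la u\,\jmp\varphi:G$ and $I=\la u\,\jmp u:G$.
\item $[a,\varphi]=\la g\la g'\,(g\;\varphi):O$ and
$[b,\varphi]=\la g\la g'\,(g'\;\varphi):O$.
\item $\ell*M=\mu\al\,(\al\;[\ell,(\al\;M)])$ and
$M\oplus N=\mu\al\,((\al\;M)+(\al\;N))$.
\item $\ell\circ M=\ell*([\ell,\jmp\zero]\oplus M)$.
\end{itemize}
\end{definition}

We compute the denotations. If $\varphi$ has value $r$, then $\jmp\varphi$
denotes $\kappa_r=(0,\,k\mapsto r)$ and $\thk\varphi$ denotes
$K_r=(u\mapsto\kappa_r,\,0)$. Note that $\kappa_0=0$. The value of
$\varphi+\psi$ is the join of the values of $\varphi$ and $\psi$. Writing $I$
also for its denotation, we have $K_0\leq I\leq K_1$.

For $p\in\two$, let $[\ell,p]\in D_O$ be the denotation of $[\ell,\varphi]$
when $\sem\varphi=(p,0)$. We call these four elements the {\em letters}. They
satisfy $[\ell,p]^\mu=0$ and $[\ell,0]\leq[\ell,1]$, and $[\ell,\jmp\zero]$
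denotes $[\ell,0]$. We use the symbols $*$, $\oplus$, $\circ$ also for the
operations they induce on $D_O$. Since $\ell*x=(0,\,k\mapsto k([\ell,k(x)]))$,
we get
\begin{equation}\label{ops}
\begin{array}{rcl}
\ell*x&=&\bigl(0,\;k\mapsto k([\ell,0])\vee(k([\ell,1])\wedge k(x))\bigr),\\
x\oplus y&=&\bigl(0,\;k\mapsto k(x)\vee k(y)\bigr).
\end{array}
\end{equation}

\begin{definition}\rm
The five {\em probes} are the following maps from $D_O$ to $\two$:
\[
\begin{array}{lll}
\is_a(z)=\run(z\cdot K_1\cdot K_0),\quad&\pay_a(z)=\run(z\cdot I\cdot K_0),\quad&
\err(z)=\run(z\cdot K_0\cdot K_0),\\
\is_b(z)=\run(z\cdot K_0\cdot K_1),&\pay_b(z)=\run(z\cdot K_0\cdot I).
\end{array}
\]
Each probe that takes the value $1$ on $z$ gives to $z$ a {\em left mark} and a
{\em right mark}, according to the table
\[
\begin{array}{l|ccccc}
 &\ \is_a\ &\ \pay_a\ &\ \is_b\ &\ \pay_b\ &\ \err\ \\ \hline
\mbox{left mark}&a&\ba&b&\bb&1\\
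\mbox{right mark }&\ba&a&\bb&b&0
\end{array}
\]
We put $h(x,y)=1$ if $x$ has the left mark $1$, or $y$ has the right mark $0$,
or some left mark of $x$ is a right mark of $y$. Otherwise $h(x,y)=0$.
\end{definition}

By monotonicity, $\err\leq\pay_\ell\leq\is_\ell$. The only probe that succeeds
on $[\ell,0]$ is $\is_\ell$, and those that succeed on $[\ell,1]$ are
$\is_\ell$ and $\pay_\ell$. Moreover, unfolding the two applications and $\run$
shows that every probe $p$ satisfies
\begin{equation}\label{probe}
p(z)=z^\mu(p)\qquad\mbox{whenever }z^v=0.
\end{equation}

\begin{definition}\rm
The term $H:O\f O\f\bot$ is $\la x\la y\,\jmp\varphi$, where $\varphi$ is
\[
\begin{array}{cl}
&(x\;\thk{(y\;I\;\thk\zero)}\;\thk\zero)\;+\;(y\;\thk{(x\;I\;\thk\zero)}\;\thk\zero)\\[2pt]
+&(x\;\thk\zero\;\thk{(y\;\thk\zero\;I)})\;+\;(y\;\thk\zero\;\thk{(x\;\thk\zero\;I)}).
\end{array}
\]
For $x,y\in D_O$ we put $R(x,y)=\run(\sem H\cdot x\cdot y)$.
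\end{definition}

The first summand has value $\err(x)\vee(\is_a(x)\wedge\pay_a(y))$, and the
others are similar. The value of $\varphi$ is therefore $h(x,y)$.

\subsection{The relation $R$}

\begin{lemma}\label{whitman}
\begin{enumerate}
\item $R(x,y)=h(x,y)\vee x^\mu(u\mapsto R(u,y))\vee y^\mu(u\mapsto R(x,u))$.
\item The set of the pairs such that $R(x,y)=1$ is the least set
$E\subseteq D_O\times D_O$ closed under the following rules.
\begin{description}
\item[(R1)] If $h(x,y)=1$, then $(x,y)\in E$.
\item[(R2)] If $x\Vdash U$ and $(u,y)\in E$ for all $u\in U$, then $(x,y)\in E$.
\item[(R3)] If $y\Vdash U$ and $(x,u)\in E$ for all $u\in U$, then $(x,y)\in E$.
\end{description}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $H_x=\sem H\cdot x$. By definition \ref{interp},
$H_x=(y\mapsto\kappa_{h(x,y)},\;k\mapsto x^\mu(u\mapsto k(H_u)))$. Hence
\[
H_x\cdot y=\bigl(0,\;k\mapsto h(x,y)\vee x^\mu(u\mapsto k(H_u\cdot y))\vee
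y^\mu(u\mapsto k(H_x\cdot u))\bigr),
\]
and it remains to apply $\run$.

(2) The closure under the rules follows from (1). Let $E$ be closed under the
rules. By (D1) and the continuity of $R$, it is enough to prove, by induction
on $n+m$, that $R(\pi_nx,\pi_my)=1$ implies $(x,y)\in E$. We use (1). If
$h(\pi_nx,\pi_my)=1$, then $h(x,y)=1$ and (R1) applies. If
$(\pi_nx)^\mu(u\mapsto R(u,\pi_my))=1$, then $n\geq1$ and
$x^\mu(u\mapsto R(\pi_{n-1}u,\pi_my))=1$. By (D2), there is $U$ such that
$x\Vdash U$ and $R(\pi_{n-1}u,\pi_my)=1$ for all $u\in U$. The induction
hypothesis and (R2) give the result. The third case is symmetric. \qed
\end{proof}

\begin{definition}\rm
For $x\in D_O$, let $|x|=\{y\in D_O\;/\;R(x,y)=1\}$. We denote by $\mathcal L$
the set of all intersections of sets of this form, ordered by inclusion. It is
a complete lattice, whose meet is the intersection. Each mark
$g\in\{a,\ba,b,\bb\}$ is identified with the least element of $\mathcal L$ that
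contains every $y$ having the right mark $g$. The marks $0$ and $1$ are
identified with the least and the greatest element of $\mathcal L$. We denote
by $\mathcal L_0$ the sublattice generated by the six marks.
\end{definition}

Since $\pay_\ell\leq\is_\ell$, we have $a\leq\ba$ and $b\leq\bb$. The rules
(R1), (R2) and (R3) give respectively the following facts.
\begin{description}
\item[(L1)] If $g$ is a left mark of $x$, then $g\leq|x|$. If $g$ is a right
mark of $y$, then $y\in g$.
\item[(L2)] If $x\Vdash U$, then $\bigwedge_{u\in U}|u|\leq|x|$.
\item[(L3)] If $y\Vdash U$ and $U\subseteq\xi\in\mathcal L$, then $y\in\xi$.
\end{description}

\begin{lemma}\label{interpolation}
If $R(x,y)=1$, there is $\xi\in\mathcal L_0$ such that $y\in\xi$ and
$\xi\leq|x|$.
\end{lemma}

\begin{proof}
By lemma \ref{whitman}, it is enough to check that the pairs having such a
$\xi$ are closed under the three rules. For (R1), take the mark given by
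$h(x,y)=1$ and use (L1). For (R2), take the meet of the finitely many $\xi_u$
given by the premises and use (L2). For (R3), take their join and use (L3).
\qed
\end{proof}

We will need two particular elements:
\[
x_\infty=[a,0]\oplus[b,0],\qquad
y_\infty=[a,0]\oplus\bigl([b,0]\oplus(a*(b*\kappa_1))\bigr).
\]
They are denoted by the terms $X_\infty$ and $Y_\infty$ obtained by writing
$[\ell,\jmp\zero]$ for $[\ell,0]$ and $\jmp\one$ for $\kappa_1$.

\begin{lemma}\label{polyn}
Let $\ell\in\{a,b\}$ and $\xi\in\mathcal L$.
\begin{enumerate}
\item $|\ell*x|\geq\ell\vee(\bl\wedge|x|)$.
\item If $y\in\xi$, then $\ell\circ y\in\ell\vee(\bl\wedge\xi)$. In particular,
$\ell\circ y\in\bl$ for every $y$.
\item $\kappa_1\in0$, $\;|x_\infty|\geq a\vee b\;$ and
$\;y_\infty\in\ba\wedge\bb\wedge(a\vee b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{ops}), we have $\ell*z\Vdash\{[\ell,0]\}$ and
$\ell*z\Vdash\{[\ell,1],z\}$. We also have $z\oplus z'\Vdash\{z\}$,
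$z\oplus z'\Vdash\{z'\}$ and $\kappa_1\Vdash\emptyset$. By (L1),
$\ell\leq|[\ell,0]|$, $\bl\leq|[\ell,1]|$, $[\ell,0]\in\bl$ and
$[\ell,1]\in\ell$.

Point (1) and the bound on $|x_\infty|$ follow by (L2). The rest uses (L3). For
(2), the element $z=[\ell,0]\oplus y$ is in $\bl\wedge\xi$, so
$\{[\ell,1],z\}\subseteq\ell\vee(\bl\wedge\xi)$. For (3), we get successively
$\kappa_1\in0$, $b*\kappa_1\in b$ and $a*(b*\kappa_1)\in a\vee b$. Thus
$y_\infty$ belongs to $\ba$, to $\bb$ and to $a\vee b$. \qed
\end{proof}

\subsection{A chain}

In any lattice with $0$, $1$ and elements $a\leq\ba$, $b\leq\bb$, we define
\[
a_0=a,\qquad b_0=b,\qquad a_{n+1}=a\vee(\ba\wedge b_n),\qquad
b_{n+1}=b\vee(\bb\wedge a_n),
\]
and $\omega=\ba\wedge\bb\wedge(a\vee b)$. A simultaneous induction gives
$a_n\leq a_{n+1}\leq\ba\wedge(a\vee b)$ and
$b_n\leq b_{n+1}\leq\bb\wedge(a\vee b)$.

\begin{lemma}\label{rolf}
For every $\xi\in\mathcal L_0$, either $\xi\geq\omega$ or
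$a\vee(\ba\wedge\xi)=a_n$ for some $n$.
\end{lemma}

\begin{proof}
Put $u_n=\ba\wedge b_n$, $v_n=\bb\wedge a_n$ and $u_{-1}=v_{-1}=0$. These
elements are below $\omega$, and $a_n=a\vee u_{n-1}$, $b_n=b\vee v_{n-1}$. We
have $u_n\leq u_{n+1}$ and $u_n\leq\bb\wedge a_{n+1}=v_{n+1}$, and
symmetrically for $v_n$. Thus $u_n\vee v_n\leq u_{n+1}\wedge v_{n+1}$, and the
set
\[
F_0=\{0\}\cup\bigcup_{n\geq0}\{u_n\wedge v_n,\;u_n,\;v_n,\;u_n\vee v_n\}
\]
is a sublattice. If $w$ is $u_n\wedge v_n$ or $v_n$, then
$u_{n-1}\leq w\leq a_n$ and $a\vee w=a_n$. If $w$ is $u_n$ or $u_n\vee v_n$,
then $u_n\leq w\leq a_{n+1}$ and $a\vee w=a_{n+1}$. So, for every $w\in F_0$,
$a\vee w$ is one of the $a_n$. Symmetrically, $b\vee w$ is one of the $b_n$.

Note also that every $\xi\in\mathcal L_0$ satisfies $\xi\geq a$ or
$\xi\leq\bb$. This holds for the generators and it is preserved by $\wedge$ and
$\vee$. Symmetrically, $\xi\geq b$ or $\xi\leq\ba$.

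Let $F$ consist of $F_0$, the $a_n$ and the $b_n$. We claim that every element
of $\mathcal L_0$ is in $F$ or is above $\omega$. This holds for the
generators. Let $w\in F_0$ and let $\xi\in\mathcal L_0$ be above $\omega$. Up
to symmetry, the joins and meets that are not immediate are the following.
\begin{itemize}
\item $w\vee a_n=(a\vee w)\vee a_n\in F$, and
$a_n\vee b_m\geq a\vee b\geq\omega$.
\item $w\wedge a_n=w\wedge v_n\in F_0$, and
$a_n\wedge b_m=v_n\wedge u_m\in F_0$.
\item $w\wedge\xi=w$.
\item If $\xi\geq a$, then $\xi\geq a\vee u_{n-1}$ and $a_n\wedge\xi=a_n$. If
$\xi\leq\bb$, then $a_n\wedge\xi=v_n\wedge\xi=v_n$.
\end{itemize}
This proves the claim. Finally, if $\xi\in F$, then $\ba\wedge\xi$ is in $F_0$
or is one of the $a_n$, and the result follows. \qed
\end{proof}

\begin{definition}\rm
Let $x,y\in D_O$.
\begin{itemize}
\item The {\em level} of $x$ is $\lev(x)=\sup\{n\;/\;a_n\leq|a*x|\}$. The
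{\em demand} of $y$ is $\dem(y)=\inf\{n\;/\;a\circ y\in a_n\}$. Both are in
$\mathbb N\cup\{\infty\}$. (The first set contains $0$ by lemma \ref{polyn}.)
\item $\cmp(x,y)=R(a*x,\,a\circ y)$, $\;\bg(x)=R(a*x,\,y_\infty)\;$ and
$\;\live(y)=R(x_\infty,\,a\circ y)$.
\item $Sx=b*(a*x)$ and $S'y=b\circ(a\circ y)$. The same notations are used for
terms.
\end{itemize}
\end{definition}

\begin{lemma}\label{levels}
Let $x,y$ be arbitrary elements of $D_O$.
\begin{enumerate}
\item If $\dem(y)\leq n\leq\lev(x)$ for some $n\in\mathbb N$, then
$\cmp(x,y)=1$.
\item If $\cmp(x,y)=1$ and $\bg(x)=0$, then there is such an $n$ and
$\live(y)=1$.
\item $\lev(Sx)\geq\lev(x)+2$ and $\dem(S'y)\leq\dem(y)+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $a\circ y\in a_n\leq|a*x|$.

(2) By lemma \ref{interpolation}, $a\circ y\in\xi\leq|a*x|$ for some
$\xi\in\mathcal L_0$. Since $y_\infty\in\omega$ and $y_\infty\notin|a*x|$, we
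do not have $\xi\geq\omega$. By lemma \ref{rolf}, $a\vee(\ba\wedge\xi)=a_n$ for
some $n$. By lemma \ref{polyn}, $a\leq|a*x|$ and $a\circ y\in\ba$. Thus
$a\circ y\in a_n\leq|a*x|$. Moreover $a_n\leq a\vee b\leq|x_\infty|$, and so
$\live(y)=1$.

(3) Use lemma \ref{polyn} twice. If $a_n\leq|a*x|$, then $b_{n+1}\leq|Sx|$ and
$a_{n+2}\leq|a*Sx|$. If $a\circ y\in a_n$, then $S'y\in b_{n+1}$ and
$a\circ S'y\in a_{n+2}$. \qed
\end{proof}

It remains to see that the chain does not collapse, and that its elements are
definable.

\begin{definition}\rm
For $r\in\two$, we put
\[
\begin{array}{lll}
x_0=\kappa_0,&x_1=b*\kappa_0,&x_{n+2}=Sx_n,\\
y_0(r)=\kappa_r,\qquad&y_1(r)=b\circ\kappa_r,\qquad&y_{n+2}(r)=S'y_n(r).
\end{array}
\]
The term $\underline n:W$ is $\la k\,X_n$, where $X_n$ is written as $x_n$ with
$\jmp\zero$ in place of $\kappa_0$. The term $\overline n:W$ is $\la k\,Y_n$,
where $Y_n$ is written as $y_n(r)$ with $\jmp{(k\;\jmp\zero)}$ in place of
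$\kappa_r$. Thus $\sem{\underline n}\cdot K_0=x_n$ and
$\sem{\overline n}\cdot K_r=y_n(r)$.
\end{definition}

\begin{lemma}\label{numerals}
$\cmp(x_m,y_n(r))=1$ iff $r=1$ and $m\geq n$. Moreover $\bg(x_m)=0$ and
$\live(y_n(0))=0$.
\end{lemma}

\begin{proof}
Lemma \ref{polyn} gives $\lev(x_n)\geq n$ and $\dem(y_n(1))\leq n$ for $n=0,1$.
By lemma \ref{levels}, this holds for all $n$ and $\cmp(x_m,y_n(1))=1$ when
$m\geq n$. For the negative statements we evaluate in a concrete lattice.

{\em The lattice.} Let $\Omega=\mathbb Z\cup\{p_a,p_b,p\}$. A set
$Z\subseteq\Omega$ is closed if it satisfies two conditions. If $p_a\in Z$,
then $Z\cap\mathbb Z$ is a union of pairs $\{2i,2i+1\}$. If $p_b\in Z$, then
$Z\cap\mathbb Z$ is a union of pairs $\{2i-1,2i\}$. The closed sets form a
lattice. In the rest of this proof, the marks denote its elements
\[
a=\{p_a,0,1\},\qquad b=\{p_b,-1,0\},\qquad
\ba=\Omega\setminus\{p_b\},\qquad\bb=\Omega\setminus\{p_a\},
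\]
together with $\emptyset$ and $\Omega$ for the marks $0$ and $1$. By induction,
$a_n$ (resp. $b_n$) consists of $p_a$ (resp. $p_b$) and of an interval of
$2n+2$ integers that contains $0$: each step extends the interval by one at
each end. Moreover $a\vee b=\Omega\setminus\{p\}$ and $\omega=\mathbb Z$.

{\em The evaluation.} Call {\em simple} an expression built from $\kappa_0$,
$\kappa_1$ and the letters with $*$ and $\oplus$. It has two evaluations:
\[
\begin{array}{c|cccccc}
 &\ \kappa_0\ &\ \kappa_1\ &\ [\ell,0]\ &\ [\ell,1]\ &\ell*z&z\oplus z'\\ \hline
\nu&0&1&\ell&\bl&\ \ell\vee(\bl\wedge\nu z)\ &\ \nu z\vee\nu z'\ \\
\nu'&1&0&\bl&\ell&\bl\wedge(\ell\vee\nu'z)&\nu'z\wedge\nu'z'
\end{array}
\]
The {\em parts} of $\ell*z$ are $[\ell,0]$, $[\ell,1]$ and $z$, those of
$z\oplus z'$ are $z$ and $z'$, and the other expressions have none. The
following can be read on (\ref{ops}).
\begin{quote}
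$(\dagger)$ Let $z$ be simple and $z^\mu(k)=1$. If $\xi\leq\nu w$ for every
part $w$ of $z$ such that $k(w)=1$, then $\xi\leq\nu z$. If $\nu'w\leq\xi$ for
every such part, then $\nu'z\leq\xi$.
\end{quote}
Each left mark of a simple $z$ is below $\nu z$ and each right mark is above
$\nu'z$. This is clear for the letters, and follows by induction from
(\ref{probe}) and $(\dagger)$ for the other expressions. Hence, for $x,y$
simple, $h(x,y)=1$ implies $\nu'y\leq\nu x$. By lemma \ref{whitman}(1),
$(\dagger)$ and an induction on the number of symbols $*$ and $\oplus$ in $x$
and $y$, we conclude that
\[ R(x,y)=1\quad\mbox{implies}\quad\nu'y\leq\nu x. \]

{\em Conclusion.} Since $\ell\leq\bl$, we have
$\nu'(\ell\circ z)=\ell\vee(\bl\wedge\nu'z)$. It follows that
$\nu(a*x_m)=a_m$, $\nu'(a\circ y_n(1))=a_n$ and $p\in\nu'(a\circ y_n(0))$.
Also $\nu x_\infty=a\vee b$ and $\nu'y_\infty=\mathbb Z$. Now
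$a_n\not\leq a_m$ for $m<n$, $\mathbb Z\not\subseteq a_m$, and $p$ belongs
neither to $a_m$ nor to $a\vee b$. \qed
\end{proof}

We collect what will be used in the next section.

\begin{definition}\rm
Let $c,e$ be terms of type $W$ and $\varphi$ be a command. Write an odd integer
$\delta$ as $2(i-j)+1$ with $i,j\geq0$ and $ij=0$. We define the commands
\[
\begin{array}{rcl}
\Cm_\delta(c,e,\varphi)&=&\bigl(H\;\;a*S^i(c\;\thk\zero)\;\;a\circ S'^j(e\;\thk\varphi)\bigr),\\[2pt]
\Bg(c)&=&\bigl(H\;\;a*(c\;\thk\zero)\;\;Y_\infty\bigr),\\[2pt]
\Live(e)&=&\bigl(H\;\;X_\infty\;\;a\circ(e\;\thk\zero)\bigr),
\end{array}
\]
and we write $\Cm$ for $\Cm_1$. In a given environment, $\lev(c)$ stands for
$\lev(\sem c\cdot K_0)$ and $\dem(e)$ stands for $\dem(\sem e\cdot K_1)$.
\end{definition}

The command $\Cm_\delta(c,e,\varphi)$ should be read ``if $c+\delta>e$ then
$\varphi$''.

\begin{lemma}\label{interface}
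\begin{enumerate}
\item Assume $\Bg(c)$ and $\Live(e)$ have value $0$ and $\Cm(c,e,\varphi)$ has
value $1$. Then $\varphi$ has value $1$ and $\dem(e)\leq n\leq\lev(c)$ for some
$n\in\mathbb N$.
\item Assume $\varphi$ has value $1$, $\Cm_\delta(c,e,\varphi)$ has value $0$
and $\dem(e)\leq n\in\mathbb N$. Then $\lev(c)+\delta\leq n$.
\item $\Cm_\delta(\underline m,\overline n,\varphi)$ has value $1$ iff
$\varphi$ has value $1$ and $m+\delta>n$. The commands $\Bg(\underline m)$ and
$\Live(\overline n)$ have value $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the value of $\varphi$, $x=\sem c\cdot K_0$ and $y=\sem e\cdot K_r$.
The value of $\Cm_\delta(c,e,\varphi)$ is $\cmp(S^ix,S'^jy)$.

(1) By lemma \ref{levels}(2), $\live(y)=1$. Since $\live(\sem e\cdot K_0)=0$,
we have $r=1$. The same lemma gives $n$.

(2) Otherwise $\lev(x)+2i\geq n+2j$. Then
$\dem(S'^jy)\leq n+2j\leq\lev(S^ix)$ and $\cmp(S^ix,S'^jy)=1$, by lemma
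\ref{levels}.

(3) This is lemma \ref{numerals}. \qed
\end{proof}

\section{The observational equivalence is undecidable}\label{undec}

We now encode the halting problem. The main points are the following.

\noindent - The terms contain two variables $X$ and $Y$, to be instantiated by
the context. The intended $X$ is a universal quantifier and the intended $Y$ is
an existential quantifier, both over the configurations of a finite run. For an
arbitrary context, we only know that they are monotone.

\noindent - One command has the shape $X\ldots Y\ldots$ and the other has the
shape $Y\ldots X\ldots$ If the first succeeds and the second fails,
monotonicity alone produces, from each tuple of integers, a new one that bounds
the next configuration (lemma \ref{transfer}).

\noindent - These are only lower bounds. We therefore store each counter
together with its complement, as in Lipton's construction for Petri nets
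\cite{Lip}, so that all the tests become monotone. The complement is taken with
respect to a threshold chosen by the context, and a clock shows that the
machine halts before this threshold.

\subsection{The machine}

A two-counter machine has a finite set $Q$ of states, an initial state $q_0$
and a partial function $(q,z_1,z_2)\mapsto(q',d_1,d_2)$. Here $z_i\in\{0,1\}$
is $0$ iff counter $i$ is zero, and $d_i\in\{-1,0,1\}$ is added to this
counter, with $d_i\geq0$ if $z_i=0$. A {\em transition} is a triple
$\tau=(q,z_1,z_2)$ on which the function is defined. The machine halts when no
transition applies. On input $n$, it starts in the state $q_0$ with the
counters $(n,0)$.

By Minsky's theorem \cite{Min}, we can fix a machine for which the set of the
inputs where it halts is $\Sigma^0_1$-complete. Taking two copies of each
state, we may assume that each $q$ has a parity $\varepsilon(q)\in\{0,1\}$ that
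every transition changes, and that $\varepsilon(q_0)=1$.

\begin{definition}\rm\label{code}
The set of {\em registers} is $J=\{cl\}\cup Q\cup\{1^+,1^-,2^+,2^-\}$. We
number them $1,\ldots,m$ and we use one more index $\diamond$.
\begin{enumerate}
\item Fix an input $n$ and a threshold $Z\in\mathbb N$. Assume that, at time
$t$, the machine is in the state $q$ with the counters $(n_1,n_2)$. The
{\em code} $w_t:J\cup\{\diamond\}\f\mathbb Z$ is given by
\[
\begin{array}{c}
w_t(\diamond)=Z,\qquad w_t(cl)=t,\qquad w_t(q)=Z+1,\qquad
w_t(q')=0\ \mbox{ for }q'\neq q,\\[2pt]
w_t(i^+)=Z-2+2n_i+\varepsilon(q),\qquad w_t(i^-)=Z-2n_i+\varepsilon(q).
\end{array}
\]
\item The three {\em guards} $\tau_0,\tau_1,\tau_2$ of a transition
$\tau=(q,z_1,z_2)$ are registers: $\tau_0=q$ and, for $i=1,2$, $\tau_i$ is
$i^+$ if $z_i=1$ and $i^-$ if $z_i=0$.
\item An {\em update} is a triple $(j,s,\delta)$ where $j\in J$,
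$s\in J\cup\{\diamond\}$ and $\delta$ is odd. If $\tau$ is sent to
$(q',d_1,d_2)$ and $\varepsilon=\varepsilon(q')-\varepsilon(q)=\pm1$, the set
$U_\tau$ consists of
\[
(cl,cl,1),\quad(q',\diamond,1),\quad(i^+,i^+,2d_i+\varepsilon),\quad
(i^-,i^-,-2d_i+\varepsilon)\qquad(i=1,2).
\]
The set $U^n$ consists of $(q_0,\diamond,1)$, $(i^+,\diamond,2n_i-1)$ and
$(i^-,\diamond,1-2n_i)$ for $i=1,2$, where $(n_1,n_2)=(n,0)$.
\end{enumerate}
\end{definition}

The following facts are immediate.
\begin{description}
\item[(M1)] If $\tau$ applies at time $t$, then $w_t(\tau_i)\geq Z$ for
$i=0,1,2$. If $Z\geq1$, the converse holds.
\item[(M2)] If $\tau$ applies at time $t$, then $w_{t+1}(j)=w_t(s)+\delta$ for
each $(j,s,\delta)\in U_\tau$. Similarly, $w_0(j)=Z+\delta$ for each
$(j,\diamond,\delta)\in U^n$. In both cases, the registers that have no update
get the code $0$.
\end{description}

\subsection{The terms}

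Write $W^m\f A$ for $W\f\cdots\f W\f A$, with $m$ arguments. We use the
variables
\[
X:(W^m\f G\f\bot)\f\bot,\qquad Y:(W^m\f\bot)\f\bot,\qquad
c_\diamond,e_\diamond:W,\qquad f:\bot,
\]
together with $k:G$ and two sequences $\ora c=c_1,\ldots,c_m$ and
$\ora e=e_1,\ldots,e_m$ of type $W$. The symbol $\sum$ is the iterated $+$.

\begin{definition}\rm
Take $\zero=f$ and define
\[
\begin{array}{rcl}
\mathsf{All}&=&\Cm\bigl(c_1,e_1,\Cm(c_2,e_2,\ldots\Cm(c_m,e_m,(k\;\jmp\zero))\ldots)\bigr),\\[3pt]
P&=&\la\ora e\,\la k\,\bigl\langle(Y\;\la\ora c\,\jmp{\mathsf{All}})\bigr\rangle,\\[3pt]
\Phi&=&\Cm(c_\diamond,e_\diamond,(X\;P)).
\end{array}
\]
These terms do not use $\one$. Now take $\one=\Phi$ and define, for a set $U$
of updates,
\[
\begin{array}{rcl}
\Next(U)&=&\Bigl(X\;\;\la\ora e\,\la k\,\Bigl\langle\sum_{j\in J}\Live(e_j)+
\sum_{(j,s,\delta)\in U}\Cm_\delta(c_s,e_j,(k\;\jmp\zero))\Bigr\rangle\Bigr),\\[6pt]
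\Bad&=&\sum_{j\in J}\Bg(c_j)\;+\;\Cm(c_{cl},e_\diamond,\one)\\[3pt]
&&+\;\sum_\tau\Cm\bigl(c_{\tau_0},e_\diamond,\Cm(c_{\tau_1},e_\diamond,
\Cm(c_{\tau_2},e_\diamond,\Next(U_\tau)))\bigr),\\[6pt]
\Psi_n&=&\zero+\Bg(c_\diamond)+\Live(e_\diamond)+\Next(U^n)+(Y\;\la\ora c\,\jmp\Bad).
\end{array}
\]
Finally, $M_n$ and $N_n$ are the closed terms
\[
M_n=\la X\la Y\la c_\diamond\la e_\diamond\la f\,\jmp{\Phi+\Psi_n},\qquad
N_n=\la X\la Y\la c_\diamond\la e_\diamond\la f\,\jmp{\Psi_n},
\]
where the bodies have type $\bot$. Their common type, denoted by $\mathbf T$,
is built from $\bot$ and $\f$ and does not depend on $n$.
\end{definition}

\subsection{If the machine does not halt, the terms are equivalent}

In the next lemma, we fix elements of the model for $X$, $Y$, $c_\diamond$,
$e_\diamond$, $f$, and we {\em assume that $\Phi$ has value $1$ and $\Psi_n$
has value $0$}. Then $\zero$ has value $0$ and $\one$ has value $1$, so the
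results of section \ref{integers} apply. The commands $\Bg(c_\diamond)$ and
$\Live(e_\diamond)$ have value $0$. By lemma \ref{interface}(1), $(X\;P)$ has
value $1$ and there is $Z\in\mathbb N$ such that
\begin{equation}\label{threshold}
\dem(e_\diamond)\leq Z\leq\lev(c_\diamond).
\end{equation}
We say that a tuple in $D_W^m$ is {\em safe} if $\Bad$ has value $0$ when
$\ora c$ is interpreted by this tuple.

\begin{lemma}\label{transfer}
Assume $\Next(U)$ has value $0$ for some interpretation of $\ora c$. Then there
is a safe tuple $\ora{c'}$ such that $\lev(c'_j)\geq\lev(c_s)+\delta$ for each
$(j,s,\delta)\in U$.
\end{lemma}

\begin{proof}
We use twice the following observation. Let $F$ be a variable, and assume that
$(F\;\la\ora z\,\jmp\varphi)$ has value $1$ and $(F\;\la\ora z\,\jmp\psi)$ has
value $0$. By monotonicity, the first argument is not below the second one. So
there is an interpretation of $\ora z$ for which $\varphi$ has value $1$ and
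$\psi$ has value $0$.

Apply this to $(X\;P)$ and $\Next(U)$. We get interpretations of $\ora e$ and
$k$ such that
\begin{itemize}
\item[(i)] $(Y\;\la\ora c\,\jmp{\mathsf{All}})$ has value $1$,
\item[(ii)] each $\Live(e_j)$ has value $0$,
\item[(iii)] $\Cm_\delta(c_s,e_j,(k\;\jmp\zero))$ has value $0$ for each
$(j,s,\delta)\in U$.
\end{itemize}
Apply it again to (i) and to the last summand of $\Psi_n$. We get a safe tuple
$\ora{c'}$ on which $\mathsf{All}$ has value $1$. Since this tuple is safe,
each $\Bg(c'_j)$ has value $0$. With (ii), we can thus use lemma
\ref{interface}(1) on the $m$ nested comparisons of $\mathsf{All}$, starting
from the outermost one. It shows that $(k\;\jmp\zero)$ has value $1$ and that
there are $r_j\in\mathbb N$ such that $\dem(e_j)\leq r_j\leq\lev(c'_j)$. By
(iii) and lemma \ref{interface}(2), $\lev(c_s)+\delta\leq r_j$ for each
$(j,s,\delta)\in U$. \qed
\end{proof}

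\begin{lemma}\label{nohalt}
If the machine does not halt on $n$, then $\sem{M_n}=\sem{N_n}$.
\end{lemma}

\begin{proof}
Otherwise there is an environment where $\Phi$ has value $1$ and $\Psi_n$ has
value $0$. Take $Z$ as in (\ref{threshold}) and consider the codes $w_t$ for
this threshold. By lemma \ref{interface}(2) with $\delta=1$, we have:
\begin{quote}
$(\ddagger)$ if $\lev(c)\geq Z$ and $\Cm(c,e_\diamond,\varphi)$ has value $0$,
then $\varphi$ has value $0$.
\end{quote}
We show, by induction on $t$, that there is a safe tuple $\ora c$ such that
$\lev(c_j)\geq w_t(j)$ for all $j\in J$. Note that this inequality also holds
for $j=\diamond$, and that it is trivial when $w_t(j)\leq0$.

For $t=0$, the summand $\Next(U^n)$ of $\Psi_n$ has value $0$, and we use lemma
\ref{transfer} and (M2). Assume we have the tuple for $t$, and let $\tau$ be
the transition that applies at time $t$. The summand of $\Bad$ indexed by
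$\tau$ has value $0$. By (M1) and three uses of $(\ddagger)$, $\Next(U_\tau)$
has value $0$. Lemma \ref{transfer} and (M2) give the tuple for $t+1$.

For $t=Z$ we obtain a safe tuple such that $\lev(c_{cl})\geq Z$. Then
$\Cm(c_{cl},e_\diamond,\one)$ has value $0$ and, by $(\ddagger)$, so has
$\one$. This is a contradiction. \qed
\end{proof}

\subsection{If the machine halts, a context separates the terms}

\begin{lemma}\label{halt}
If the machine halts on $n$, then $M_n\not\sqsubseteq N_n$.
\end{lemma}

\begin{proof}
Assume it halts at time $T$ and take $Z=2(n+T)+2$. The codes $w_0,\ldots,w_T$
then have their values in $\mathbb N$, and $w_t(cl)<Z$. Let $\gamma:\neg o$.
The terms of the context are built with $\zero=(\gamma\;\FF)$ and
$\one=(\gamma\;\TT)$. Write $\underline{w_t}$ for the sequence
$\underline{w_t(1)},\ldots,\underline{w_t(m)}$, and similarly $\overline{w_t}$.
We put
\[
\begin{array}{c}
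\chi_{T+1}=\one,\qquad\chi_t=(p\;\;\overline{w_t}\;\;\thk{\chi_{t+1}})\quad(0\leq t\leq T),\\[4pt]
X^\circ=\la p\,\jmp{\chi_0},\qquad
Y^\circ=\la p'\,\bigl\langle\sum_{t\leq T}(p'\;\;\underline{w_t})\bigr\rangle,\\[4pt]
C=\mu\gamma\,\bigl([\;]\;\;X^\circ\;\;Y^\circ\;\;\underline Z\;\;\overline Z\;\;(\gamma\;\FF)\bigr).
\end{array}
\]
We use theorem \ref{adequacy}, and so we compute in $\sigma_0$ with $\gamma$
interpreted by $\run$. The commands $(\gamma\;\FF)$ and $(\gamma\;\TT)$ have
values $0$ and $1$. The functions and the arguments displayed above, as well as
the arguments given to $X$ and $Y$ in $\Phi$ and $\Psi_n$, all have a second
component equal to $0$. These applications are thus computed as ordinary
applications of functions. It is then enough to show that $\Phi$ has value $1$
and $\Psi_n$ has value $0$ when $X,Y,c_\diamond,e_\diamond,f$ are interpreted
by $X^\circ,Y^\circ,\underline Z,\overline Z,(\gamma\;\FF)$. All the
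comparisons are computed by lemma \ref{interface}(3).

{\em The command $\Phi$.} When $\ora e=\overline{w_t}$ and $k=K_1$, the command
$\mathsf{All}$ has value $1$ for $\ora c=\underline{w_t}$, and so the body of
$P$ has value $1$. With $p=P$, a downward induction on $t$ shows that each
$\chi_t$ has value $1$. Hence $(X\;P)$ and $\Phi$ have value $1$. In
particular, the command $\one=\Phi$ used in $\Psi_n$ has value $1$.

{\em The commands $\Next$.} Let $U$ be a set of updates and $t'\leq T$. Assume
that, for each $(j,s,\delta)\in U$, $c_s$ is interpreted by $\underline{w}$ for
some $w$ such that $w+\delta=w_{t'}(j)$. We claim that $\Next(U)$ has value
$0$. Let $p$ be the argument of $X$ in $\Next(U)$. Its body has value $0$ when
$\ora e=\overline{w_{t'}}$, for both $k=K_0$ and $k=K_1$. It also has value $0$
when $\ora e$ is any $\overline{w_t}$ and $k=K_0$. Thus $\chi_{t'}$ has value
$0$, and then so have $\chi_{t'-1},\ldots,\chi_0$. This proves the claim.

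{\em The command $\Psi_n$.} Its first three summands have value $0$. So has
$\Next(U^n)$, by (M2) and the claim for $t'=0$. For the last summand, we must
check that $\Bad$ has value $0$ when $\ora c=\underline{w_t}$ and $t\leq T$.
Each $\Bg(c_j)$ has value $0$, and so has $\Cm(c_{cl},e_\diamond,\one)$ since
$w_t(cl)<Z$. If $\tau$ does not apply at time $t$ then, by (M1), one of its
guards is below $Z$ and its summand has value $0$. If $\tau$ applies, then
$t<T$ and $\Next(U_\tau)$ has value $0$, by (M2) and the claim for $t'=t+1$.
Its summand again has value $0$.

Therefore $\TT\in\Res(C[M_n])$ and $\TT\notin\Res(C[N_n])$. \qed
\end{proof}

\begin{theorem}\label{main}
On the closed terms of type $\mathbf T$ of the simply typed symmetric
$\la\mu$-calculus, the relations $\approx$ and $\sqsubseteq$ are
$\Pi^0_1$-complete. In particular, they are undecidable.
\end{theorem}

\begin{proof}
We have seen in section \ref{calculus} that they are $\Pi^0_1$. The terms $M_n$
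and $N_n$ are computable from $n$. If the machine does not halt on $n$, then
$M_n\approx N_n$ by lemma \ref{nohalt} and theorem \ref{adequacy}. If it halts,
then $M_n\not\sqsubseteq N_n$ by lemma \ref{halt}. \qed
\end{proof}

\begin{corollary}\label{conseq}
\begin{enumerate}
\item No recursively enumerable set of equations, closed under a recursively
enumerable set of finitary rules, is sound and complete for $\approx$.
\item In a model that identifies exactly the observationally equivalent closed
terms, the equality of denotations is not semi-decidable.
\item Every relation that contains the equality of denotations of section
\ref{model} and is contained in $\approx$ is $\Pi^0_1$-hard.
\item There are infinitely many classes for $\approx$ at the type $\bot\f W$.
\end{enumerate}
\end{corollary}

\begin{proof}
Points (1) and (2) hold because a $\Pi^0_1$-complete set is not recursively
enumerable. Point (3) follows from lemmas \ref{nohalt} and \ref{halt}. For (4),
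consider the closed terms $\la f\,\underline i$, built with $\zero=f$. By lemma
\ref{interface}(3) and theorem \ref{adequacy}, the context
$\mu\gamma\,\Cm(([\;]\;(\gamma\;\FF)),\overline n,(\gamma\;\TT))$, built with
$\zero=(\gamma\;\FF)$, gives the result $\TT$ on $\la f\,\underline i$ iff
$i\geq n$. \qed
\end{proof}

\section{What happens without $\mu'$ ?}\label{cbn}

By lemma \ref{core}, the $\beta\mu$-normal programs are the same as the
$\beta\mu\mu'$-normal ones. We can thus define the results and the
observational equivalence for the $\beta\mu$-reduction in the same way. We
denote this equivalence by $\approx_{\beta\mu}$.

Padovani \cite{Pad} considers the simply typed $\la$-calculus with one ground
type and finitely many constants of this type. He proves that the observational
equivalence of closed terms is decidable, and that it has finitely many classes
at each type. A well known translation reduces our question to this one.

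\begin{proposition}\label{without}
At each type built from $\bot$ and $\f$, and in particular at $\mathbf T$, the
relation $\approx_{\beta\mu}$ is decidable and has finitely many classes.
\end{proposition}

\begin{proof}
We translate the terms into the $\la$-calculus with the only ground type $\bot$
and the constants $\TT,\FF$. Every atomic type becomes $\bot$, and the
$\mu$-variables become $\la$-variables. The translation $M^\bullet$ commutes
with $\la$ and with application, and $(\al\;U)^\bullet=(\al\;U^\bullet)$. If
the type of $\mu\al\,M$ takes $n$ arguments, we put
\[
(\mu\al\,M)^\bullet=\la x_1\ldots\la x_n\;M^\bullet[\al:=\la u\,(u\;x_1\ldots x_n)].
\]
The translation commutes with $[x:=N]$, and $(M[\al=_rN])^\bullet$ is
$\beta$-equal to $M^\bullet[\al:=\la u\,(\al\;(u\;N^\bullet))]$. Hence a
$\beta$-step or a $\mu$-step preserves the translation up to $\beta$-equality.
The translation of a normal program is $\beta$-equal to its core. The only
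result of a program $P$ is thus the normal form of $P^\bullet$.

Let $M,N$ be closed terms whose type is built from $\bot$. Since
$C[M]^\bullet=C^\bullet[M^\bullet]$, the equivalence of $M^\bullet$ and
$N^\bullet$ implies $M\approx_{\beta\mu}N$. Conversely, a ground context $C$ of
the $\la$-calculus is, up to $\beta$, the translation of the context
$\mu\gamma\,C[\TT:=(\gamma\;\TT),\FF:=(\gamma\;\FF)]$. So
$M\approx_{\beta\mu}N$ iff $M^\bullet$ and $N^\bullet$ are equivalent, and
Padovani's theorem applies. \qed
\end{proof}

\section{Future work}

\begin{itemize}
\item The term $H$ works because the rules $\mu$ and $\mu'$ carry the same
function to every level of both its arguments. This has no direct counterpart
in $\lambda^{Sym}$ or in the $\overline{\lambda}\mu\tilde\mu$-calculus, and we
have not proved theorem \ref{main} for these calculi. Since their cuts also
follow Whitman's recursion, the question is whether one can find there a type
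whose lattice is infinite and narrow.
\item We have made no attempt to minimize the type $\mathbf T$. It would be
interesting to know the least order at which $\approx$ is undecidable.
\item We only observe booleans. Observing the whole normal forms in contexts
with arbitrary free variables gives a finer congruence, whose decidability we
leave open. We have also left out Parigot's simplification rules $\rho$ and
$\theta$ since, with the present syntax, $\rho$ destroys strong normalization
(see \cite{DaNo2}).
\end{itemize}

\end{document}
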